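\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\hat d_{2,N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\spn}{span}

\title{Minimax prediction of low-rank matrices under arbitrary sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown $m\times T$ matrix of rank at most $r$ is observed through $N$ linear measurements with noise level $\sigma$, and nothing is assumed about the measurements. The prediction bounds known in this generality exceed $\sigma^2r(m+T)/N$ by a logarithmic factor. We remove this factor and determine the minimax prediction risk of every individual design: it lies between $\sigma^2D_r/N$ and $20\sigma^2(D_r+1)/N$, where $D_r\le r(m+T-r)$ is the rank of an explicit Jacobian matrix. For rank-based and Schatten-$p$ penalties we prove oracle inequalities with leading constant one, for every design and with constants independent of $p\le 1$. Explicit rates are given for multi-task learning and for matrix completion, including out-of-sample prediction under any sampling distribution. The main tool is a bound, free of the ambient dimension, for Gaussian processes indexed by images of polynomial maps.
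\end{abstract}

\section{Introduction}

Let the data $(X_i,Y_i)$ follow the trace regression model
\begin{equation}\label{model}
Y_i=\tr(X_i'A^*)+\xi_i,\qquad i=1,\dots,N.
\end{equation}
Here $A^*\in\R^{m\times T}$ is unknown, the $\xi_i$ are random errors, and the matrices $X_i\in\R^{m\times T}$, called masks, are observed. We measure the quality of an estimator $\hat A$ by the prediction error
\[
\dd(\hat A,A^*)^2=\frac1N\sum_{i=1}^N\tr^2\bigl(X_i'(\hat A-A^*)\bigr),
\]
and we write $M=\max(m,T)$. Two examples will accompany the general theory.

(i) \emph{Matrix completion.} Each mask has the form $e_ke_l'$, where $e_k\in\R^m$ and $e_l\in\R^T$ are canonical basis vectors. Thus $Y_i$ is a noisy copy of one entry of $A^*$.

(ii) \emph{Multi-task learning.} Each mask has the form $\mathbf x e_t'$, where $\mathbf x\in\R^m$ is a vector of predictors for task $t$. The columns of $A^*$ are the parameters of $T$ linear regressions.

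In both examples the masks can annihilate many matrices of rank one, and then conditions of restricted isometry type fail. This is the reason for seeking bounds that hold for all masks.

Rohde and Tsybakov (2011) showed that the rate $rM/N$ is attained, and is optimal, over matrices of rank at most $r$ under a restricted isometry condition; see also Cand\`es and Plan (2011). Their Theorem~3 dispenses with this condition. It states that the Schatten-$p$ penalized least squares estimator with $p=1/\log(N/M)$ satisfies, with high probability,
\begin{equation}\label{RT}
\dd(\hat A,A^*)^2\le C\,\frac{rM}{N}\log\frac NM ,
\end{equation}
provided that the sampling operator is uniformly bounded and the largest singular value of $A^*$ is at most a fixed power of $N/M$. Law, Ritov, Zhang and Zhu (2021) dropped all assumptions on the masks. They analyzed the rank-constrained least squares estimator by covering a family of projection operators, and obtained the rate $rM/N$ up to a logarithmic factor. To our knowledge this is the best general result so far. Bounds without logarithms are available for special designs, such as multivariate regression [Bunea, She and Wegkamp (2011), Giraud (2011)].

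For completion of matrices with bounded entries, Koltchinskii, Lounici and Tsybakov (2011), Foygel and Srebro (2011) and Klopp (2014) obtained the rate $rM/N$ up to logarithms. The logarithm was removed by Klopp (2015) for Bernoulli sampling and by Liu and Weng (2024) for sampling with replacement. These two papers treat computationally efficient estimators, and they reach the rate $rM/N$ under conditions that keep the sampling distribution close to uniform.

This leaves two questions. Is there a design for which the logarithm in (\ref{RT}) is necessary? And what is the optimal rate for a given design? Our answers are as follows.
\begin{enumerate}
\item[(a)] To any masks we associate an integer $D_r\le\min\{N,r(m+T-r)\}$, the effective dimension. For i.i.d.\ $\NN(0,\sigma^2)$ errors, all masks and all $1\le r\le\min(m,T)$,
\begin{equation}\label{main}
\frac{\sigma^2D_r}{N}\ \le\ \inf_{\hat A}\ \sup_{\rank(A^*)\le r}\E\,\dd(\hat A,A^*)^2\ \le\ \frac{20\sigma^2(D_r+1)}{N}
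\end{equation}
(Theorems \ref{th:ls} and \ref{th:lower}). The upper bound is attained by rank-constrained least squares, and it extends to sub-Gaussian errors.
\item[(b)] A penalized estimator attains the rate $\sigma^2D_r/N$ without knowledge of $r$. This estimator and all Schatten-$p$ estimators satisfy oracle inequalities with leading constant one (Theorem \ref{th:oracle}). In particular, with a smaller tuning parameter, the estimator of Rohde and Tsybakov satisfies (\ref{RT}) without the logarithm.
\item[(c)] We compute $D_r$ within a factor $2$ for every pattern of observed entries, and within a factor $3$ for every multi-task design.
\item[(d)] We extend the upper bound to out-of-sample prediction. For completion of matrices whose entries are bounded by a constant of order $\sigma$, this gives the minimax rate for every sampling distribution and every sample size (Corollary \ref{cor:mc} and Theorem \ref{th:lowermc}).
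\end{enumerate}
These results concern statistical limits. Apart from the case $p=1$, the estimators solve nonconvex problems, and we do not claim that they can be computed in polynomial time.

It is instructive to compare (\ref{main}) with sparse linear regression, where a logarithmic inflation of the risk occurs already for orthogonal designs [Foster and George (1994)]. By (\ref{main}), no choice of masks produces such an inflation for low-rank matrices. The reason is that they admit the quadratic parametrization $A=UV'$. We show that a $d$-dimensional model parametrized by polynomials of degree $\kappa$ has Gaussian complexity at most of order $d\log(2\kappa)$. A linear map can distort distances arbitrarily, but it increases neither $d$ nor $\kappa$.

Section \ref{sec:prelim} defines the effective dimension and the estimators. Section \ref{sec:schemes} reduces their analysis to bounds on a stochastic term. The upper bounds are in Sections \ref{sec:upper}--\ref{sec:mt} and the lower bounds in Section \ref{sec:lower}. The stochastic term is treated in Section \ref{sec:stoch}, and Section \ref{sec:proofs} collects the proofs of the lemmas. Section \ref{sec:poly}, which can be read on its own, proves the bound for polynomial images on which all the upper bounds rest.

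\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the condition on the errors}

The Euclidean norm and scalar product are $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$. The singular values of $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$. We put $\|A\|_{S_p}^p=\sum_j\sigma_j(A)^p$ for $p>0$, and we read this symbol as $\rank(A)$ for $p=0$. For $0\le p\le1$,
\begin{equation}\label{triangle}
\|A+B\|_{S_p}^p\le\|A\|_{S_p}^p+\|B\|_{S_p}^p ;
\end{equation}
see McCarthy (1967). Unless stated otherwise, $1\le r\le\min(m,T)$.

Let $g$ be a standard Gaussian vector in $\R^N$ and let $\sigma>0$. In the upper bounds we assume that $\xi=(\xi_1,\dots,\xi_N)$ satisfies
\begin{equation}\label{noise}
\E F(\xi)\le\E F(\sigma g)\qquad\text{for every convex }F\colon\R^N\to[0,\infty).
\end{equation}
This holds for i.i.d.\ $\NN(0,\sigma^2)$ errors. By the following standard fact it also holds for independent sub-Gaussian errors.

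\begin{lemma}\label{lem:noise}
If the $\xi_i$ are independent, have mean zero and satisfy $\E\exp(\xi_i^2/s^2)\le e$, then (\ref{noise}) holds with $\sigma=6s$.
\end{lemma}

\subsection{Effective dimension of the sampling operator}

The sampling operator is the linear map
\[
\LL(A)=N^{-1/2}\bigl(\tr(X_1'A),\dots,\tr(X_N'A)\bigr),
\]
so that $\dd(A,B)=|\LL(A-B)|_2$. Except where random masks are mentioned, the $X_i$ are deterministic and not all zero. We set
\[
\phi=\max\{|\LL(uv')|_2:\ |u|_2=|v|_2=1\}>0 .
\]
For $U\in\R^{m\times r}$ and $V\in\R^{T\times r}$, the differential of the map $(U,V)\mapsto\LL(UV')$ is
\[
J_{U,V}\colon(\dot U,\dot V)\mapsto\LL(\dot UV'+U\dot V').
\]
For every integer $r\ge1$ we define the \emph{effective dimension}
\[
D_r=\max_{U,V}\ \rank J_{U,V},
\]
and we put $D_0=0$. The minors of $J_{U,V}$ are polynomials in $(U,V)$, so the maximum is attained at almost every point. Hence $D_r$ can be found by one rank computation at a random point. In noiseless matrix completion this Jacobian is used to decide finite completability; see Kir\'aly, Theran and Tomioka (2015).

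\begin{lemma}\label{lem:dim}
\textup{(i)} $1\le D_r\le D_{r+s}\le D_r+D_s$ for all integers $r,s\ge1$.

\textup{(ii)} For $r\le\min(m,T)$ we have $D_r\le\min\{N,r(m+T-r)\}$. If $\LL$ annihilates no nonzero matrix of rank at most $2r$, then $D_r=r(m+T-r)$.

\textup{(iii)} Let $a_r$ be the maximum over $V$ of the rank of $\dot U\mapsto\LL(\dot UV')$, and let $\bar a_r$ be the maximum over $U$ of the rank of $\dot V\mapsto\LL(U\dot V')$. Then $\max(a_r,\bar a_r)\le D_r\le a_r+\bar a_r$.
\end{lemma}

\subsection{Constrained and penalized least squares estimators}

Put $Q(A)=N^{-1}\sum_i(Y_i-\tr(X_i'A))^2$. We study estimators that minimize either $Q$ over a set of matrices of rank at most $r$, or $Q+\pen$ over $\R^{m\times T}$ for a penalty $\pen\ge0$.

The image under $\LL$ of the matrices of rank at most $r$ need not be closed, so a minimum need not exist. We therefore call $\hat A$ an \emph{$\eta$-minimizer} if it is measurable and its criterion value is within $\eta$ of the infimum. For our criteria such estimators exist for every $\eta>0$: take the first suitable term of a fixed sequence that is dense among the admissible matrices of each rank. For compact constraint sets, and for Schatten penalties with $p>0$, one can take $\eta=0$.

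\section{Two reductions to the stochastic term}\label{sec:schemes}

We call the linear functional
\[
S(B)=\frac2N\sum_{i=1}^N\xi_i\tr(X_i'B)=\frac{2}{\sqrt N}\langle\xi,\LL(B)\rangle
\]
the stochastic term. Expanding the squares gives, for all $A$ and $\hat A$,
\begin{equation}\label{basic}
\dd(\hat A,A^*)^2-\dd(A,A^*)^2=Q(\hat A)-Q(A)+S(\hat A-A).
\end{equation}

The first reduction is the usual one for constrained estimators. With the convention $0/0=0$, let
\[
Z_r(A_0)=\sup_{\rank(A)\le r}\frac{|\langle\xi,\LL(A-A_0)\rangle|}{\sigma|\LL(A-A_0)|_2}.
\]
Suppose that $\rank(\hat A)\le r$ and $Q(\hat A)\le Q(A^*)+\eta$. Then (\ref{basic}) with $A=A^*$ gives
\[
\dd(\hat A,A^*)^2\le\eta+\frac{2\sigma Z_r(A^*)}{\sqrt N}\,\dd(\hat A,A^*)\le\eta+\frac12\dd(\hat A,A^*)^2+\frac{2\sigma^2Z_r(A^*)^2}{N},
\]
and therefore
\begin{equation}\label{scheme1}
\dd(\hat A,A^*)^2\le\frac{4\sigma^2Z_r(A^*)^2}{N}+2\eta .
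\end{equation}

The second reduction concerns subadditive penalties. We compare the estimator with the midpoint between it and the oracle. The use of such a segment to obtain leading constant one comes from the star algorithm of Audibert (2007).

\begin{proposition}\label{prop:oracle}
Assume that $\pen(sA+tB)\le\pen(A)+\pen(B)$ for all $A,B$ and all $s,t\in[-1,1]$. Let $\hat A$ be an $\eta$-minimizer of $Q+\pen$. On the event that
\begin{equation}\label{stoch}
S(B)\le\tfrac14|\LL(B)|_2^2+\tfrac12\pen(B)+z\qquad\text{for all }B\in\R^{m\times T},
\end{equation}
we have, for all $A\in\R^{m\times T}$,
\[
\dd(\hat A,A^*)^2\le\dd(A,A^*)^2+2\pen(A)+z+\tfrac32\eta .
\]
\end{proposition}

\begin{proof}
Put $B=\hat A-A$ and $\bar A=(\hat A+A)/2$. Then
\[
Q(\bar A)=\tfrac12Q(\hat A)+\tfrac12Q(A)-\tfrac14|\LL(B)|_2^2,\qquad\pen(\bar A)\le\pen(\hat A)+\pen(A).
\]
Comparing the criterion at $\hat A$ with its values at $\bar A$ and at $A$, we get respectively
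\begin{align*}
\tfrac12\bigl(Q(\hat A)-Q(A)\bigr)&\le-\tfrac14|\LL(B)|_2^2+\pen(A)+\eta,\\
\tfrac12\bigl(Q(\hat A)-Q(A)\bigr)&\le\tfrac12\pen(A)-\tfrac12\pen(\hat A)+\tfrac12\eta .
\end{align*}
Add these two inequalities to (\ref{stoch}), use $\pen(B)\le\pen(\hat A)+\pen(A)$, and apply (\ref{basic}).
\end{proof}

\section{Upper bounds for an arbitrary sampling operator}\label{sec:upper}

Our main result places no condition on the masks or on the magnitude of $A^*$.

\begin{theorem}\label{th:ls}
Assume (\ref{noise}). Let $\AAA$ be any set of matrices of rank at most $r$ that contains $A^*$, and let $\hat A$ be an $\eta$-minimizer of $Q$ over $\AAA$. Then
\begin{equation}\label{lsE}
\E\,\dd(\hat A,A^*)^2\le\frac{20\sigma^2(D_r+1)}{N}+2\eta .
\end{equation}
Moreover, for every $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{lsP}
\dd(\hat A,A^*)^2\le\frac{\sigma^2\{20(D_r+1)+16x\}}{N}+2\eta .
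\end{equation}
In both bounds $D_r+1\le r(m+T)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:Z} of Section \ref{sec:stoch} and the inequality $2+\sqrt2<e^{5/4}$ give
\[
\E\exp\bigl(Z_r(A^*)^2/4\bigr)\le\exp\bigl(5(D_r+1)/4\bigr).
\]
By Jensen's inequality, $\E Z_r(A^*)^2\le5(D_r+1)$. By Markov's inequality, $Z_r(A^*)^2\le5(D_r+1)+4x$ with probability at least $1-e^{-x}$. Now use (\ref{scheme1}) and Lemma \ref{lem:dim}(ii).
\end{proof}

Letting $\eta\to0$ gives the right-hand inequality in (\ref{main}). We also obtain bounds on the estimation error.

\begin{corollary}[Schatten-$q$ error]\label{cor:est}
Suppose that $|\LL(B)|_2\ge\mu\|B\|_{S_2}$ for some $\mu>0$ and all $B$ of rank at most $2r$. In the setting of Theorem \ref{th:ls}, with probability at least $1-e^{-x}$, for all $0<q\le2$,
\[
\|\hat A-A^*\|_{S_q}\le\frac{(2r)^{1/q-1/2}}{\mu}\Bigl(\frac{\sigma^2\{20r(m+T)+16x\}}{N}+2\eta\Bigr)^{1/2}.
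\]
\end{corollary}

\begin{proof}
The matrix $B=\hat A-A^*$ has rank at most $2r$, so $\|B\|_{S_q}\le(2r)^{1/q-1/2}\|B\|_{S_2}$ by H\"older's inequality. Apply the hypothesis and (\ref{lsP}).
\end{proof}

These are the rates that Theorem~2 of Rohde and Tsybakov (2011) yields under a two-sided restricted isometry condition with a small constant. Here only the lower inequality is used. It holds with some $\mu>0$ exactly when $\LL$ is injective on the matrices of rank at most $r$.

We turn to estimators that do not use the rank of $A^*$.

\begin{theorem}\label{th:oracle}
Assume (\ref{noise}) and let $A^*\in\R^{m\times T}$ be arbitrary. Consider either of the following penalties:
\begin{enumerate}
\item[\textup{(i)}] $\pen(A)=\lambda D_{\rank(A)}$, where $\lambda\ge88\sigma^2/N$;
\item[\textup{(ii)}] $\pen(A)=\lambda\|A\|_{S_p}^p$, where $0\le p\le1$ and $\lambda\ge2\phi^p(44\sigma^2D_1/N)^{1-p/2}$.
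\end{enumerate}
Let $\hat A$ be an $\eta$-minimizer of $Q+\pen$. Then for every $x>0$, with probability at least $1-e^{-x}$,
\[
\dd(\hat A,A^*)^2\le\inf_{A\in\R^{m\times T}}\bigl\{\dd(A,A^*)^2+2\pen(A)\bigr\}+\frac{16\sigma^2x}{N}+\frac32\eta .
\]
\end{theorem}

\begin{proof}
Both penalties satisfy the subadditivity assumption of Proposition \ref{prop:oracle}, by Lemma \ref{lem:dim}(i) and (\ref{triangle}). By Lemma \ref{lem:unif} of Section \ref{sec:stoch}, inequality (\ref{stoch}) holds with $z=16\sigma^2x/N$ with probability at least $1-e^{-x}$.
\end{proof}

Take penalty (i) with $\lambda=88\sigma^2/N$, put $A=A^*$ and integrate over $x$. The risk is then at most $192\sigma^2D_r/N+3\eta/2$ whenever $\rank(A^*)\le r$. Thus one estimator attains the rate in (\ref{main}) for all $r$ simultaneously. Penalty (ii) removes the logarithm from (\ref{RT}) under the assumptions made by Rohde and Tsybakov.

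\begin{corollary}[Schatten-$p$ estimator with small $p$]\label{cor:RT}
Assume (\ref{noise}), $N>eM$ and $\phi^2\le c_0$. Let $\rank(A^*)\le r$ and $\sigma_1(A^*)\le(N/M)^{C^*}$ for some $C^*>0$. Put $c_1=\max(c_0,88\sigma^2)$ and take
\[
0<p\le\frac1{\log(N/M)},\qquad\lambda=\frac{4c_1M}{N}.
\]
Then for every $x>0$, with probability at least $1-e^{-x}$, a minimizer $\hat A$ of $Q(A)+\lambda\|A\|_{S_p}^p$ satisfies
\[
\dd(\hat A,A^*)^2\le8c_1e^{C^*}\frac{rM}{N}+\frac{16\sigma^2x}{N}.
\]
\end{corollary}

\begin{proof}
Since $D_1\le2M$ and $(N/M)^{p/2}\le\sqrt e<2$, we have
\[
2\phi^p(44\sigma^2D_1/N)^{1-p/2}\le2c_1(M/N)^{1-p/2}\le\lambda .
\]
Apply Theorem \ref{th:oracle}(ii) with $A=A^*$, noting that $\|A^*\|_{S_p}^p\le re^{C^*}$.
\end{proof}

\section{Upper bounds for matrix completion and random masks}\label{sec:mc}

In matrix completion, let $\Omega$ be the set of observed positions; a position may be observed several times. Let $n_k$ and $\bar n_l$ be the numbers of elements of $\Omega$ in row $k$ and in column $l$, and put
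\[
K_r=\sum_{k=1}^m\min(r,n_k)+\sum_{l=1}^T\min(r,\bar n_l).
\]
When the masks are i.i.d.\ with $\PP(X_i=e_ke_l')=\pi_{kl}$, we also put
\[
\Psi_r=\sum_{k=1}^m\min\Bigl\{r,\sum_{l=1}^T\min(1,N\pi_{kl})\Bigr\}+\sum_{l=1}^T\min\Bigl\{r,\sum_{k=1}^m\min(1,N\pi_{kl})\Bigr\}.
\]

\begin{lemma}\label{lem:mc}
For every pattern of observed entries, $K_r/2\le D_r\le K_r$. For i.i.d.\ masks, $\Psi_r/5\le\E K_r\le\Psi_r$.
\end{lemma}

By (\ref{main}), the minimax prediction risk for any fixed pattern is therefore of order $\sigma^2K_r/N$.

For random masks one also wants to predict a new observation. Let $X,X_1,\dots,X_N$ be i.i.d.\ with an arbitrary law $\Pi$ on $\R^{m\times T}$, independent of $\xi$, and write $\|B\|_\Pi^2=\E\tr^2(X'B)$ for deterministic $B$. The effective dimension $D_r$ of $X_1,\dots,X_N$ is now a random variable. If all the masks vanish, then $D_r=0$ and (\ref{lsE}) is trivial.

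\begin{theorem}\label{th:random}
Assume (\ref{noise}) and let $b>0$. Let $\AAA$ be a nonrandom set of matrices of rank at most $r$ such that $|\tr(X'A)|\le b$ almost surely for each $A\in\AAA$. If $A^*\in\AAA$ and $\hat A$ is an $\eta$-minimizer of $Q$ over $\AAA$, then
\[
\E\|\hat A-A^*\|_\Pi^2\le(40\sigma^2+114b^2)\,\frac{\E D_r+1}{N}+4\eta .
\]
\end{theorem}

\begin{proof}
Let $h_A(X)=\tr^2(X'(A-A^*))$. On the support of $\Pi$ we have $0\le h_A\le4b^2$ for all $A\in\AAA$. By continuity in $A$, the suprema below may be restricted to a countable set. We have
\[
\|\hat A-A^*\|_\Pi^2\le2\dd(\hat A,A^*)^2+\Delta,\qquad
\Delta=\sup_{A\in\AAA}\Bigl\{\E h_A(X)-\frac2N\sum_{i=1}^Nh_A(X_i)\Bigr\}.
\]
The first term is bounded by (\ref{lsE}), applied conditionally on the masks.

For the second term we use symmetrization with an offset, as in Liang, Rakhlin and Sridharan (2015). Let $\tilde X_i$ be independent copies of the $X_i$, and let $\epsilon_i$ be independent uniform signs. Jensen's inequality and the exchangeability of $X_i$ and $\tilde X_i$ give
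\begin{align*}
N\,\E\Delta&\le\E\sup_{A\in\AAA}\sum_i\bigl\{h_A(\tilde X_i)-2h_A(X_i)\bigr\}\\
&=\E\sup_{A\in\AAA}\sum_i\Bigl\{\tfrac32\epsilon_i\bigl(h_A(\tilde X_i)-h_A(X_i)\bigr)-\tfrac12\bigl(h_A(\tilde X_i)+h_A(X_i)\bigr)\Bigr\}\\
&\le\E\sup_{A\in\AAA}\sum_i(3\epsilon_i-1)h_A(X_i).
\end{align*}
Fix the masks. The vector $h=(h_A(X_i))_{i\le N}$ lies in the image of the map
\[
P(U,V)=\bigl(\tr^2(X_i'(UV'-A^*))\bigr)_{i\le N}.
\]
This map is polynomial of degree at most $4$, and by the chain rule its differential has rank at most $D_r$. Let $Z_P$ be the seminorm defined in (\ref{ZP}) below. Since $\sum_ih_i\ge|h|_2^2/(4b^2)$,
\[
\sum_i(3\epsilon_i-1)h_i\le3Z_P(\epsilon)|h|_2-\frac{|h|_2^2}{4b^2}\le9b^2Z_P(\epsilon)^2 .
\]
The vector $(\epsilon_i|g_i|)_{i\le N}$ is standard Gaussian, and its conditional mean given $\epsilon$ is $\sqrt{2/\pi}\,\epsilon$. Hence $\E Z_P(\epsilon)^2\le(\pi/2)\E Z_P(g)^2$. Proposition \ref{prop:poly} with $\kappa=4$ gives $\E Z_P(g)^2\le8(D_r+1)$, because $(1-2^{-1/4})^{-1}<e^2$. Averaging over the masks, we obtain $N\,\E\Delta\le36\pi b^2(\E D_r+1)$, and $36\pi<114$.
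\end{proof}

Let $\AAA(r,b)$ be the compact set of matrices of rank at most $r$ with all entries in $[-b,b]$.

\begin{corollary}[Matrix completion, arbitrary sampling distribution]\label{cor:mc}
Assume (\ref{noise}). Let $A^*\in\AAA(r,b)$ and let $\hat A$ minimize $Q$ over $\AAA(r,b)$. Then for all probabilities $(\pi_{kl})$ and all $N\ge1$,
\[
\E\sum_{k,l}\pi_{kl}(\hat A_{kl}-A^*_{kl})^2\le(60\sigma^2+171b^2)\frac{\Psi_r}{N}\le(60\sigma^2+171b^2)\frac{r(m+T)}{N}.
\]
\end{corollary}

\begin{proof}
Since $K_r\ge2$, Lemma \ref{lem:mc} gives $\E D_r+1\le\frac32\E K_r\le\frac32\Psi_r$. Apply Theorem \ref{th:random}.
\end{proof}

The estimator does not use the $\pi_{kl}$. For uniform sampling, $\Psi_r=\min(rm,N)+\min(rT,N)$.

\section{Upper bounds for multi-task learning}\label{sec:mt}

Let $R_t\subset\R^m$ be the linear span of the predictors of task $t$. The tasks may have different numbers of observations. Put
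\[
H_r=\sum_{t=1}^T\min(r,\dim R_t)+\min_F\Bigl\{r\dim F+\sum_{t=1}^T\bigl(\dim R_t-\dim(R_t\cap F)\bigr)\Bigr\},
\]
where $F$ ranges over the linear subspaces of $\R^m$.

\begin{lemma}\label{lem:mt}
For every multi-task design, $H_r/3\le D_r\le H_r$.
\end{lemma}

By (\ref{main}), the minimax prediction risk is of order $\sigma^2H_r/N$. It depends on the predictors only through their spans. The subspace $F$ consists of the directions in which it pays to pool the tasks. Each such direction costs $r$ parameters, and the remaining directions are fitted task by task.

Taking $F=\R^m$ shows that $H_r\le r(m+T)$. Compared with Corollary~5 of Rohde and Tsybakov (2011), this removes the logarithm together with the conditions on the Gram matrices and on $\sigma_1(A^*)$. If all the $R_t$ equal one space of dimension $q\ge r$, then $H_r=r(q+T)$, which is the rate of Bunea, She and Wegkamp (2011).

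\section{Minimax lower bounds}\label{sec:lower}

In this section the errors are i.i.d.\ $\NN(0,\sigma^2)$. We write $\E_A$ for the expectation when $A^*=A$, and the infima are over all estimators. The first result completes the proof of (\ref{main}).

\begin{theorem}[Lower bound, arbitrary masks]\label{th:lower}
For all deterministic masks,
\[
\inf_{\hat A}\sup_{\rank(A)\le r}\E_A\,\dd(\hat A,A)^2\ge\frac{\sigma^2D_r}{N}.
\]
\end{theorem}

\begin{proof}
We show that, far from the origin, the model approximates a linear model of dimension $D=D_r$. Choose $(U,V)$ such that the range $E$ of $J_{U,V}$ has dimension $D$. Choose a linear map $h\mapsto(U_h,V_h)$ on $E$ with $\sqrt NJ_{U,V}(U_h,V_h)=h$. Let $\Theta\subset E$ be the cube $[-R,R]^D$ in an orthonormal basis of $E$. For $s>0$ and $h\in\Theta$, the matrix
\[
A_{s,h}=(sU+U_h/s)(sV+V_h/s)'
\]
has rank at most $r$, and
\[
\sqrt N\LL(A_{s,h})=y_s+h+s^{-2}\sqrt N\LL(U_hV_h'),\qquad y_s=s^2\sqrt N\LL(UV').
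\]
Let $\delta_s$ be the maximum over $h\in\Theta$ of the norm of the last summand. Then $\delta_s\to0$ as $s\to\infty$.

Let $\hat A$ have finite maximal risk $\rho$, and let $\hat h$ be the Euclidean projection of $\sqrt N\LL(\hat A)-y_s$ onto the convex set $\Theta$. Then $|\hat h-h|_2\le\sqrt N\dd(\hat A,A_{s,h})+\delta_s$, so
\[
\E_{A_{s,h}}|\hat h-h|_2^2\le(\sqrt{N\rho}+\delta_s)^2\qquad\text{for all }h\in\Theta .
\]
We regard $\hat h$ as a function of $Y-y_s$. By Pinsker's inequality, the law of this vector is within total variation distance $\delta_s/(2\sigma)$ of $\NN(h,\sigma^2I_N)$. Also, $|\hat h-h|_2^2\le4DR^2$.

In the experiment $\{\NN(h,\sigma^2I_N):h\in\Theta\}$, every estimator has maximal quadratic risk at least $D/(\sigma^{-2}+\pi^2R^{-2})$. This is the van Trees inequality [Tsybakov (2009), Section 2.7], applied to each coordinate with the prior density $R^{-1}\cos^2(\pi t/(2R))$ on $[-R,R]$, whose Fisher information is $\pi^2/R^2$. Consequently,
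\[
(\sqrt{N\rho}+\delta_s)^2\ge\frac{D}{\sigma^{-2}+\pi^2R^{-2}}-\frac{2DR^2\delta_s}{\sigma}.
\]
Let $s\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{remark}
The constant $1$ in Theorem \ref{th:lower} cannot be increased. For $r=\min(m,T)$ the model is linear, $D_r=\rank\LL$, and ordinary least squares has risk $\sigma^2D_r/N$. We do not claim that the constant $20$ in (\ref{main}) is optimal.
\end{remark}

The next theorem shows that Corollary \ref{cor:mc} gives the minimax rate for each sampling distribution when $\sigma$ and $b$ are of the same order.

\begin{theorem}[Lower bound, matrix completion]\label{th:lowermc}
For i.i.d.\ masks with arbitrary probabilities $(\pi_{kl})$ and all $N\ge1$,
\[
\inf_{\hat A}\sup_{A\in\AAA(r,b)}\E_A\sum_{k,l}\pi_{kl}(\hat A_{kl}-A_{kl})^2\ge\frac{\min(\sigma^2,b^2)}{255}\,\frac{\Psi_r}{N}.
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $\rho$ and put $\gamma=\min(\sigma,b)/2$. We use Assouad's method. Fix a map $c\colon\{1,\dots,T\}\to\{1,\dots,r\}$, and partition the positions into the cells $C=\{k\}\times c^{-1}(j)$. Let $w_C=\sum_{(k,l)\in C}\pi_{kl}$. For cells with $w_C>0$, put
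\[
\alpha_C=\gamma\min\{1,(Nw_C)^{-1/2}\}.
\]
Given signs $\omega=(\omega_C)$, let $A_\omega$ be equal to $\omega_C\alpha_C$ on each such cell and to $0$ elsewhere. This matrix has at most $r$ distinct columns, so $A_\omega\in\AAA(r,b)$.

If $\omega$ and $\omega'$ differ only at $C$, the Kullback--Leibler divergence between the corresponding laws of the sample is $2Nw_C\alpha_C^2/\sigma^2\le1/2$. Their total variation distance is then at most $1/2$. Hence, for uniformly distributed $\omega$, any estimator of $\omega_C$ errs with probability at least $1/4$.

Given $\hat A$, estimate $\omega_C$ by the sign of $\sum_{(k,l)\in C}\pi_{kl}\hat A_{kl}$, with ties broken arbitrarily. When this estimate is wrong, Jensen's inequality shows that $C$ contributes at least $w_C\alpha_C^2$ to the loss. Therefore
\[
\rho\ge\frac14\sum_Cw_C\alpha_C^2=\frac{\gamma^2}{4N}\sum_C\min(1,Nw_C)\ge\frac{\gamma^2}{4N}\,\E\,\#\{C:\ C\cap\Omega\ne\emptyset\}.
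\]
Now average over a uniformly random map $c$. For fixed $\Omega$, the mean number of cells in row $k$ that meet $\Omega$ is
\[
r\bigl\{1-(1-1/r)^{n_k}\bigr\}\ge r(1-e^{-n_k/r})\ge(1-e^{-1})\min(r,n_k).
\]
Thus $\rho\ge(1-e^{-1})\gamma^2(4N)^{-1}\E\sum_k\min(r,n_k)$. The same argument applies with rows and columns interchanged. Averaging the two bounds and using Lemma \ref{lem:mc}, we get
\[
\rho\ge\frac{(1-e^{-1})\gamma^2}{8N}\,\E K_r\ge\frac{1-e^{-1}}{160}\min(\sigma^2,b^2)\frac{\Psi_r}{N}.
\]
Finally, $(1-e^{-1})/160>1/255$.
\end{proof}

\section{Control of the stochastic term}\label{sec:stoch}

Rohde and Tsybakov (2011) bound the stochastic term through the entropy of Schatten balls in the Frobenius metric, and Law et al.\ (2021) through the entropy of a family of projections. The two lemmas below use no covering numbers. The first is a special case of Proposition \ref{prop:poly}.

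\begin{lemma}\label{lem:Z}
Assume (\ref{noise}). For all masks and all $A_0\in\R^{m\times T}$,
\[
\E\exp\bigl(Z_r(A_0)^2/4\bigr)\le(2+\sqrt2)^{D_r+1}.
\]
\end{lemma}

The second is uniform in the rank. Its Schatten version follows from its rank version by Maurey's randomization argument [Pisier (1981)].

\begin{lemma}\label{lem:unif}
Assume (\ref{noise}) and let $x>0$. With probability at least $1-e^{-x}$, for all $B\in\R^{m\times T}$ and all $0\le p\le1$,
\begin{align}
S(B)&\le\frac14|\LL(B)|_2^2+\frac{44\sigma^2D_{\rank(B)}}{N}+\frac{16\sigma^2x}{N},\label{unif1}\\
S(B)&\le\frac14|\LL(B)|_2^2+\phi^p\Bigl(\frac{44\sigma^2D_1}{N}\Bigr)^{1-p/2}\|B\|_{S_p}^p+\frac{16\sigma^2x}{N}.\label{unif2}
\end{align}
\end{lemma}

In Lemma~5 of Rohde and Tsybakov (2011), the coefficient of $\|B\|_{S_p}^p$ contains a factor of order $1/p$. That factor is the source of the logarithm in (\ref{RT}), and it is absent from (\ref{unif2}).

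\section{Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
By independence we can replace the coordinates one at a time, so we may take $N=1$. By scaling we may take $s=1$. Let $\tilde\xi$ be an independent copy of $\xi$, and put $\tau=|\xi-\tilde\xi|$. The function $G(t)=(F(t)+F(-t))/2$ is even and convex, hence nondecreasing on $[0,\infty)$. By Jensen's inequality and symmetry,
\[
\E F(\xi)\le\E F(\xi-\tilde\xi)=\E G(\tau).
\]
Next, $\E e^{\tau^2/4}\le(\E e^{\xi^2/2})^2\le e$, so $\PP(\tau^2/4>1+t)\le e^{-t}$ for $t\ge0$. Let $g_1,g_2,g_3$ be independent standard normal variables. Since $(g_1^2+g_2^2)/2$ is standard exponential, $\tau$ is stochastically smaller than
\[
2\bigl\{1+(g_1^2+g_2^2)/2\bigr\}^{1/2}\le2+\sqrt2|g_1|+\sqrt2|g_2|.
\]
We have $2=\sqrt{2\pi}\,\E|g_3|$ and $c:=2\sqrt2+\sqrt{2\pi}<6$. Two more uses of convexity give
\[
\E G(\tau)\le\E G\bigl(\sqrt2|g_1|+\sqrt2|g_2|+\sqrt{2\pi}|g_3|\bigr)\le\E G(c|g_1|)\le\E F(6g_1).\qedhere
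\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
(i) Split factors with $r+s$ columns as $U=(U_1,U_2)$ and $V=(V_1,V_2)$. The range of $J_{U,V}$ is the sum of the ranges of $J_{U_1,V_1}$ and $J_{U_2,V_2}$. This gives $D_r\le D_{r+s}\le D_r+D_s$. Since $\LL(uv')\ne0$ for some $u,v$, we have $D_1\ge1$.

(ii) Clearly $D_r\le N$. The maximal rank is attained almost everywhere, so we may assume that $U$ and $V$ have rank $r$. Complete their columns to bases of $\R^m$ and $\R^T$. In these bases the matrices $\dot UV'+U\dot V'$ are exactly those whose lower right $(m-r)\times(T-r)$ block vanishes. They form a space of dimension $r(m+T-r)$, and each has rank at most $2r$. Both claims follow.

(iii) The range of $J_{U,V}$ is the sum of the ranges of the two partial maps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mc}]
The vector $\LL(B)$ is an injective linear function of $(B_{kl})_{(k,l)\in\Omega}$. The $(k,l)$ entry of $\dot UV'$ is $\langle\dot u_k,v_l\rangle$, where $\dot u_k$ and $v_l$ are the rows of $\dot U$ and $V$. Hence the rank of $\dot U\mapsto\LL(\dot UV')$ is
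\[
\sum_k\dim\spn\{v_l:(k,l)\in\Omega\}\le\sum_k\min(r,n_k).
\]
Equality holds when any $r$ rows of $V$ are linearly independent. Thus $a_r=\sum_k\min(r,n_k)$, and similarly $\bar a_r=\sum_l\min(r,\bar n_l)$. Lemma \ref{lem:dim}(iii) gives the first claim.

For i.i.d.\ masks, fix $k$ and put $n=n_k$, $\nu=\E n$ and $\psi=\sum_l\min(1,N\pi_{kl})$. Since $\nu=\sum_l\{1-(1-\pi_{kl})^N\}$, we have $(1-e^{-1})\psi\le\nu\le\psi$. In particular $\E\min(r,n)\le\min(r,\psi)$.

The indicators that make up $n$ are pairwise nonpositively correlated, because
\[
(1-\pi_{kl}-\pi_{kl'})^N\le(1-\pi_{kl})^N(1-\pi_{kl'})^N\qquad(l\ne l').
\]
So $\E n^2\le\nu^2+\nu$. By the Cauchy--Schwarz inequality,
\[
\nu^2\le\E\Bigl[\frac{n}{r+n}\Bigr]\,\E[n(r+n)]\le\frac{\E\min(r,n)}{r}\,\nu(r+\nu+1).
\]
As $r+\nu+1\le3\max(r,\nu)$, it follows that $\E\min(r,n)\ge\min(r,\nu)/3\ge\min(r,\psi)/5$. Sum over the rows, and argue in the same way for the columns.
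\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mt}]
A mask $\mathbf xe_t'$ evaluates $U\dot V'$ as $\langle U'\mathbf x,\dot v_t\rangle$, where $\dot v_t$ is row $t$ of $\dot V$. So the rank of $\dot V\mapsto\LL(U\dot V')$ is $\sum_t\dim(U'R_t)$. Taking $U$ generic gives $\bar a_r=\sum_t\min(r,\dim R_t)$. Let $f$ denote the minimum over $F$ in the definition of $H_r$. By Lemma \ref{lem:dim}(iii), it suffices to show that $a_r\le f\le2a_r$.

Let $\XX$ be the span of the masks. It consists of the matrices whose $t$th column lies in $R_t$ for every $t$. Since $\tr(X'\dot UV')=\tr((XV)'\dot U)$, we have $a_r=\max_V\dim(\XX V)$. For a subspace $F$, let $\XX_F$ consist of the elements of $\XX$ with all columns in $F$. Its codimension in $\XX$ is $\sum_t(\dim R_t-\dim(R_t\cap F))$, and $\dim(\XX_FV)\le r\dim F$. This proves $a_r\le f$.

For the converse we use a perturbation argument that goes back to Flanders (1962). Fix a maximizing $V$, and choose $B_1,\dots,B_{a_r}\in\XX$ such that the $B_jV$ form a basis of $\XX V$. Let $\XX_0=\{X\in\XX:XV=0\}$. We claim that $XW\in\XX V$ for all $X\in\XX_0$ and $W\in\R^{T\times r}$. Otherwise, for small $s\ne0$, the matrices $B_j(V+sW)$ and $X(V+sW)=sXW$ would be $a_r+1$ linearly independent elements of $\XX(V+sW)$, contradicting maximality.

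Let $F$ be the span of all columns of all elements of $\XX_0$. By the claim, $\XX V$ contains every $m\times r$ matrix with columns in $F$, so $r\dim F\le a_r$. Also $\XX_F\supset\XX_0$, so the codimension of $\XX_F$ in $\XX$ is at most $a_r$. Hence $f\le2a_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
The map $P(U,V)=\LL(UV'-A_0)$ is polynomial of degree at most $2$, and its differential has rank at most $D_r$. Every matrix of rank at most $r$ has the form $UV'$. Thus, in the notation (\ref{ZP}), $Z_r(A_0)=Z_P(\xi/\sigma)$. The function $\exp(Z_P^2/4)$ is convex. Apply (\ref{noise}) and Proposition \ref{prop:poly} with $\kappa=2$, noting that $(1-2^{-1/2})^{-1}=2+\sqrt2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
For each value $j$ taken by $D_1,\dots,D_{\min(m,T)}$, let $r_j$ be the largest $r\le\min(m,T)$ with $D_r=j$. Put $q=(2+\sqrt2)e^{-11/4}<0.22$. By Lemma \ref{lem:Z} and Markov's inequality,
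\[
\PP\bigl(Z_{r_j}(0)^2>11j+4x\text{ for some }j\bigr)\le e^{-x}(2+\sqrt2)\sum_{j\ge1}q^j\le e^{-x}.
\]
We work on the complementary event. If $B\ne0$ and $j=D_{\rank(B)}$, then $\rank(B)\le r_j$, and so
\[
S(B)\le\frac{2\sigma Z_{r_j}(0)}{\sqrt N}|\LL(B)|_2\le\frac14|\LL(B)|_2^2+\frac{4\sigma^2(11j+4x)}{N}.
\]
This proves (\ref{unif1}), which is trivial for $B=0$.

Put $\beta=(44\sigma^2D_1/N)^{1/2}$ and $z=16\sigma^2x/N$. Since $D_r\le rD_1$, we have
\begin{equation}\label{rankbound}
S(B)\le\tfrac14|\LL(B)|_2^2+\beta^2\rank(B)+z\qquad\text{for all }B.
\end{equation}
Keep $\xi$ fixed, and let $B=\sum_js_ju_jv_j'$ be a singular value decomposition with all $s_j>0$. Let $\chi_j$ be independent Bernoulli variables with means $\theta_j=\min\{1,\phi s_j/(2\beta)\}$, and set $\tilde B=\sum_j\chi_j\theta_j^{-1}s_ju_jv_j'$. With expectations taken over the $\chi_j$ only,
\[
\E S(\tilde B)=S(B),\qquad\E\rank(\tilde B)=\sum_j\theta_j,\qquad
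\E|\LL(\tilde B)|_2^2\le|\LL(B)|_2^2+\phi^2\sum_js_j^2(\theta_j^{-1}-1).
\]
Applying (\ref{rankbound}) to $\tilde B$ and averaging, we get
\[
S(B)\le\tfrac14|\LL(B)|_2^2+\sum_j\Bigl\{\tfrac14\phi^2s_j^2(\theta_j^{-1}-1)+\beta^2\theta_j\Bigr\}+z .
\]
The $j$th summand equals $\beta^2$ if $\phi s_j\ge2\beta$, and $\beta\phi s_j-\phi^2s_j^2/4$ otherwise. In both cases it is at most $\min(\beta^2,\beta\phi s_j)\le\beta^{2-p}\phi^ps_j^p$. This proves (\ref{unif2}).
\end{proof}

\section{Gaussian processes on polynomial images}\label{sec:poly}

For a map $P\colon\R^n\to\R^N$, define a seminorm on $\R^N$ by
\begin{equation}\label{ZP}
Z_P(y)=\sup_{w\in\R^n}\frac{|\langle y,P(w)\rangle|}{|P(w)|_2},
\end{equation}
again with $0/0=0$.

\begin{proposition}\label{prop:poly}
Let the coordinates of $P$ be polynomials of degree at most $\kappa\ge1$, and let the differential of $P$ have rank at most $d$ at every point. Then
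\[
\E\exp\bigl(Z_P(g)^2/4\bigr)\le\bigl(1-2^{-1/\kappa}\bigr)^{-(d+1)}.
\]
In particular, $\E Z_P(g)^2\le4(d+1)\log(2\kappa)$.
\end{proposition}

The bound does not depend on $n$, on $N$ or on the coefficients of $P$. The closest results we know are due to Zhang and Kileel (2023, 2025). Their first paper bounds the $\varepsilon$-entropy of the part of a polynomial image in the unit ball by $n\log(1/\varepsilon)+O(n\log\kappa+n\log N)$. Their second uses the norming sets of Altschuler and Parrilo (2021), which are constructed from Hilbert functions, and obtains sketching dimensions of order $n\log(n\kappa)$. For $\kappa=2$ both bounds contain a logarithm.

We also use the Hilbert function, but we insert it directly into a moment computation. Bounding a supremum by passing to tensor powers is an idea of Barvinok (2002); related arguments for random tensors appear in Harrow (2013) and Dartois and McKenna (2026). Throughout, $(\R^N)^{\otimes t}$ carries its standard Euclidean structure.

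\begin{lemma}\label{lem:moment}
Let $\mathcal V$ be a nonempty set of unit vectors in $\R^N$, let $t\ge1$ be an integer, and let $W=\spn\{v^{\otimes t}:v\in\mathcal V\}$. Then
\[
\E\sup_{v\in\mathcal V}\langle g,v\rangle^{2t}\le2^t\,t!\,\dim W .
\]
\end{lemma}

\begin{proof}
Let $\zeta=g+\mathrm i\tilde g$, where $\tilde g$ is an independent copy of $g$, and extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors and tensors. Let $(f_j)$ be an orthonormal basis of $W$. For $v\in\mathcal V$, the number $\langle g,v\rangle$ is the real part of $\langle\zeta,v\rangle$, and $v^{\otimes t}$ is a unit vector of $W$. Expanding $v^{\otimes t}$ in the basis and using the Cauchy--Schwarz inequality, we get
\[
\langle g,v\rangle^{2t}\le|\langle\zeta,v\rangle|^{2t}=|\langle\zeta^{\otimes t},v^{\otimes t}\rangle|^2\le\sum_j|\langle\zeta^{\otimes t},f_j\rangle|^2 .
\]
The right-hand side does not depend on $v$. It remains to show that $\E|\langle\zeta^{\otimes t},f\rangle|^2=2^tt!$ for every real symmetric tensor $f$ of norm one.

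For a multi-index $\alpha$ with $|\alpha|=t$, let $f_\alpha$ be the common value of the $t!/\alpha!$ entries of $f$ in which each index $i$ occurs $\alpha_i$ times. Then
\[
\langle\zeta^{\otimes t},f\rangle=\sum_{|\alpha|=t}\frac{t!}{\alpha!}f_\alpha\zeta^\alpha,\qquad\sum_{|\alpha|=t}\frac{t!}{\alpha!}f_\alpha^2=1 .
\]
The $\zeta_i$ are independent and rotation invariant, and $|\zeta_i|^2$ is exponential with mean $2$. So the monomials $\zeta^\alpha$ are orthogonal in $L_2$, and $\E|\zeta^\alpha|^2=2^t\alpha!$. Therefore
\[
\E|\langle\zeta^{\otimes t},f\rangle|^2=\sum_{|\alpha|=t}\Bigl(\frac{t!}{\alpha!}\Bigr)^2f_\alpha^2\,2^t\alpha!=2^tt!.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hilbert}
Under the assumptions of Proposition \ref{prop:poly}, the space $W_t=\spn\{P(w)^{\otimes t}:w\in\R^n\}$ satisfies
\[
\dim W_t\le\binom{\kappa t+d}{d}\qquad\text{for all }t\ge1 .
\]
\end{lemma}

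\begin{proof}
The bound increases with $d$, so we may assume that the differential has rank exactly $d$ at some point $w_0$. If $d=0$, then $P$ is constant and the claim is clear. Otherwise, let $H$ be a $d$-dimensional complement of the kernel of the differential at $w_0$.

The rank equals $d$ near $w_0$, since it is lower semicontinuous and never exceeds $d$. By the constant rank theorem, $P$ maps a neighborhood of $w_0$ onto a $d$-dimensional embedded submanifold $\mathcal M$ of $\R^N$. The restriction of $P$ to $w_0+H$ is a local diffeomorphism into $\mathcal M$ at $w_0$, so its image contains a neighborhood of $P(w_0)$ in $\mathcal M$. By continuity, there is an open set $O\ni w_0$ in $\R^n$ with $P(O)\subset P(w_0+H)$.

Suppose that a linear functional $\ell$ vanishes on $P(w)^{\otimes t}$ for all $w\in w_0+H$. Then the polynomial $w\mapsto\ell(P(w)^{\otimes t})$ vanishes on $O$, and hence on $\R^n$. It follows that
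\[
W_t=\spn\{P(w_0+h)^{\otimes t}:h\in H\}.
\]
The map $h\mapsto P(w_0+h)^{\otimes t}$ is a tensor-valued polynomial of degree at most $\kappa t$ in $d$ variables. Its values lie in the span of its coefficients, and there are at most $\binom{\kappa t+d}{d}$ of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
We may assume that $P$ is not identically zero. Apply Lemma \ref{lem:moment} to the set $\mathcal V=\{P(w)/|P(w)|_2:P(w)\ne0\}$. Normalization does not change the span of the tensor powers, so Lemma \ref{lem:hilbert} gives
\[
\E Z_P(g)^{2t}\le2^t\,t!\binom{\kappa t+d}{d}.
\]
This also holds for $t=0$. Summing the exponential series, we obtain
\[
\E\exp\bigl(Z_P(g)^2/4\bigr)\le\sum_{t\ge0}2^{-t}\binom{\kappa t+d}{d}\le\sum_{j\ge0}2^{-j/\kappa}\binom{j+d}{d}=\bigl(1-2^{-1/\kappa}\bigr)^{-(d+1)}.
\]
The last assertion follows from Jensen's inequality and the bound $1-2^{-u}\ge u/2$ for $0\le u\le1$.
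\end{proof}

\begin{remark}
The order $d\log(2\kappa)$ cannot be improved. By Lagrange interpolation, some polynomial curve of degree $\kappa$ passes through all the canonical basis vectors of $\R^{\kappa+1}$. Let $P$ be the Cartesian product of $d$ such curves. Then $Z_P(g)$ is at least $d^{-1/2}$ times a sum of $d$ maxima, each over $\kappa+1$ independent standard normal variables. Hence $\E Z_P(g)^2\ge c\,d\log(2\kappa)$ for an absolute constant $c>0$.
\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Altschuler, J. M. and Parrilo, P. A. (2021). Kernel approximation on algebraic varieties. arXiv:2106.02755.

Audibert, J.-Y. (2007). Progressive mixture rules are deviation suboptimal. In \emph{Advances in Neural Information Processing Systems} \textbf{20}.

Barvinok, A. (2002). Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. \emph{Found. Comput. Math.} \textbf{2} 393--412.

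Bunea, F., She, Y. and Wegkamp, M. H. (2011). Optimal selection of reduced rank estimators of high-dimensional matrices. \emph{Ann. Statist.} \textbf{39} 1282--1309.

Cand\`es, E. J. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory} \textbf{57} 2342--2359.

Dartois, S. and McKenna, B. (2026). A moment-based approach to the injective norm of random tensors. arXiv:2603.01342.

Flanders, H. (1962). On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} \textbf{37} 10--16.

Foster, D. P. and George, E. I. (1994). The risk inflation criterion for multiple regression. \emph{Ann. Statist.} \textbf{22} 1947--1975.

Foygel, R. and Srebro, N. (2011). Concentration-based guarantees for low-rank matrix reconstruction. arXiv:1102.3923.

Giraud, C. (2011). Low rank multivariate regression. \emph{Electron. J. Stat.} \textbf{5} 775--799.

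Harrow, A. W. (2013). The church of the symmetric subspace. arXiv:1308.6595.

Kir\'aly, F. J., Theran, L. and Tomioka, R. (2015). The algebraic combinatorial approach for low-rank matrix completion. \emph{J. Mach. Learn. Res.} \textbf{16} 1391--1436.

Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. \emph{Bernoulli} \textbf{20} 282--303.

Klopp, O. (2015). Matrix completion by singular value thresholding: Sharp bounds. \emph{Electron. J. Stat.} \textbf{9} 2348--2369.

Koltchinskii, V., Lounici, K. and Tsybakov, A. B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} \textbf{39} 2302--2329.

Law, M., Ritov, Y., Zhang, R. and Zhu, Z. (2021). Rank-constrained least-squares: Prediction and inference. arXiv:2111.14287.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In \emph{Proceedings of the 28th Conference on Learning Theory}.

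Liu, D. and Weng, H. (2024). Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

McCarthy, C. A. (1967). $c_p$. \emph{Israel J. Math.} \textbf{5} 249--271.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. In \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V. \'Ecole Polytechnique, Palaiseau.

Rohde, A. and Tsybakov, A. B. (2011). Estimation of high-dimensional low-rank matrices. \emph{Ann. Statist.} \textbf{39} 887--930.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

Zhang, Y. and Kileel, J. (2023). Covering number of real algebraic varieties and beyond: Improved bounds and applications. arXiv:2311.05116.

Zhang, Y. and Kileel, J. (2025). Norming sets for tensor and polynomial sketching. arXiv:2506.05174.

\endgroup
\end{document}
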